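\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fset}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Characterizing the $f$-vectors of $4$-polytopes of fatness at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine the $f$-vectors of all $4$-polytopes of fatness at most $3$, apart from six small vectors that remain undecided. This range is the full-dimensional cone spanned by the $f$-vectors of simple and simplicial polytopes. Besides the known linear and quadratic inequalities, the answer involves a new parity condition: a $4$-polytope of minimal fatness $\frac52$ has an even number of edges.

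The parity condition comes from a classification of these polytopes by means of rigidity theory. We also classify the $5$-polytopes that attain equality in Kalai's inequality $2f_1+2f_3\le 3f_2$. It follows that the sets of $f$-vectors of $4$-polytopes and of $5$-polytopes are not semi-algebraic, which solves two problems of Sj\"oberg and Ziegler.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$f$-vector} $f(P)=(f_0,\dots,f_{d-1})$ of a $d$-polytope $P$ lists the numbers of its faces by dimension. We write $\fset^d\subset\Z^d$ for the set of all these vectors. Steinitz~\cite{Steinitz} showed that $\fset^3$ is the set of integer points in a $2$-dimensional cone. Gr\"unbaum~\cite[Sect.~10.4]{Grunbaum} asked for a description of the $3$-dimensional set $\fset^4$.

The exact results on this question have concerned $2$-dimensional or finite sets. The projections of $\fset^4$ to two coordinates were found by Gr\"unbaum~\cite{Grunbaum}, Barnette and Reay~\cite{BarnetteReay}, and Barnette~\cite{Barnette}. Sj\"oberg and Ziegler~\cite{SZpairs} added the flag vector pair $(f_0,f_{03})$. The $f$-vectors of simple and of simplicial polytopes are classical. By enumeration, $\fset^4$ is known for $f_0+f_3\le22$ \cite{BZ} and for $f_0\le9$ \cite{Firsching}.

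The position of an $f$-vector between the known extremes is measured by its \emph{fatness}
\[
\frac{f_1+f_2-20}{f_0+f_3-10},
\]
see \cite{EKZ,ZieglerICM}. It is at least $\frac52$ for every $4$-polytope other than the simplex. The $f$-vectors of simple and simplicial polytopes span a closed $3$-dimensional cone with apex at the simplex. This cone is given by $f_1\ge2f_0$, $f_2\ge2f_3$, and fatness between $\frac52$ and $3$.

Our first main result, Theorem~\ref{thm:main}, describes $\fset^4$ within this entire cone, up to six vectors with $f_0+f_3\le32$. The known inequalities are sufficient, except on the two lowest layers of lattice points. On the lowest layer, half of the points are missing: for instance,
\[
(2t+5,\ 5t+10,\ 5t+10,\ 2t+5),\qquad t\ge0,
\]
is an $f$-vector if and only if $t$ is even. The reason is Theorem~\ref{thm:minimal}, which says that the polytopes of fatness $\frac52$ are the connected sums of truncation polytopes. This extends the equality case of the Lower Bound Theorem, and it settles one part of Nevo's question about the polytopes on the boundary of the $f$-vector cone \cite[Problem~1.2(4)]{Nevo}. We do not address whether fatness is bounded above.

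Our second main result concerns the form that a description of $\fset^d$ can take. Sj\"oberg and Ziegler~\cite{SZsemi} proved that for $d\ge6$ no finite system of polynomial conditions describes $\fset^d$ within a lattice. They posed the cases $d=4$ and $d=5$ as Open Problems~1 and~2, and noted that the data in \cite{BZ} point to the same answer for $d=4$. Theorem~\ref{thm:semi} settles both cases. Thus a description of this kind exists precisely for $d\le3$.

\section{Face vectors of $4$-polytopes}

\subsection{Coordinates and known conditions}

Let $f\in\Z^4$ satisfy the Euler equation $f_0-f_1+f_2-f_3=0$. Its \emph{type} is the triple $\tau=(a,b,c)$ with
\[
a=f_1-2f_0,\qquad b=f_2-2f_3=f_1-f_0-f_3,\qquad c=4f_1-7f_0-3f_3+10 .
\]
The type determines $f$, as
\begin{equation}\label{eq:inverse}
f_0=5+\tfrac12(a+3b-c),\qquad f_3=5+\tfrac12(3a+b-c).
\end{equation}
The triples that arise are the integer triples with $a+b+c$ even. The simplex has type $(0,0,0)$, and duality exchanges $a$ and $b$. Fatness at least $\frac52$ means $c\ge0$. Fatness at most $3$ means $c\le a+b$, or equivalently $b\le f_0-5$.

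Every $4$-polytope has $a,b\ge0$. Bayer~\cite{Bayer} proved $f_{02}-4f_2+3f_1-2f_0\le\binom{f_0}2$, where $f_{02}\ge3f_2$ counts the incidences of vertices and $2$-faces. This gives $f_1+b\le\binom{f_0}{2}$. In terms of the type, this inequality and its dual read
\begin{equation}\label{eq:quadratic}
c\le\binom{f_0-4}{2}+2b,\qquad c\le\binom{f_3-4}{2}+2a .
\end{equation}

The inequality $c\ge0$ comes from rigidity theory. We recall how, since we need its equality case. A \emph{motion} of a finite set $V\subset\R^d$ is a map $\xi:V\to\R^d$. Each pair $p,q\in V$ gives a linear form
\[
\rho_{pq}(\xi)=\langle p-q,\ \xi(p)-\xi(q)\rangle .
\]
If $V$ affinely spans $\R^d$, then these forms span a space of dimension $d|V|-\binom{d+1}2$. The motions on which they all vanish are the \emph{trivial} ones, the restrictions of infinitesimal isometries of $\R^d$. A set of pairs is \emph{rigid} on $V$ if its forms span this whole space, and \emph{independent} if its forms are linearly independent.

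\begin{theorem}[Whiteley \cite{Whiteley}; Alexandrov for $d=3$]\label{thm:whiteley}
Let $P$ be a $d$-polytope, $d\ge3$. Triangulate each $2$-face of $P$ by diagonals in an arbitrary way. Then the edges of $P$ together with these diagonals are rigid on the vertex set of $P$.
\end{theorem}

Kalai~\cite{KalaiRigidity} concluded that every $4$-polytope satisfies
\[
g_2:=f_1+(f_{02}-3f_2)-(4f_0-10)\ \ge\ 0 .
\]
If $g_2=0$, then the edges and diagonals are independent for every choice of triangulations.

For a facet $F$, put $s(F)=2f_1(F)-3f_0(F)=3f_2(F)-f_1(F)-6$. This number is nonnegative, and it vanishes exactly if $F$ is simple. The sum over all facets is $s=6f_2-f_{02}-6f_3$. Hence
\begin{equation}\label{eq:c}
c=g_2+s\ \ge\ 0 .
\end{equation}

A \emph{missing facet} of a $d$-polytope $P$ is a set of $d$ vertices that is not the vertex set of a facet, although each of its $(d-1)$-subsets is the vertex set of a $(d-2)$-face. Its convex hull $\sigma$ is a simplex. The boundary of the section $P\cap\aff\sigma$ contains $\partial\sigma$, so this section equals $\sigma$. Thus $\sigma$ cuts $P$ into two polytopes $P_1,P_2$ with fewer vertices, and it cuts no proper face of $P$. We call $P$ the \emph{connected sum} of $P_1$ and $P_2$. For $d=4$ we have $f(P)=f(P_1)+f(P_2)-(4,6,4,2)$, that is,
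\begin{equation}\label{eq:sum}
\tau(P)=\tau(P_1)+\tau(P_2)+(2,0,0).
\end{equation}

\subsection{The $f$-vectors of fatness at most $3$}

\begin{definition}
The ten types $(3,3,4)$ and $(a,b,2)$ with $a,b\in\{2,4,6\}$ are \emph{sporadic}. All of them have $f_0+f_3\le32$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f\in\Z^4$ satisfy the Euler equation and $f_1+f_2\le3(f_0+f_3)-10$, and assume that its type $(a,b,c)$ is not sporadic. Then $f$ is the $f$-vector of a $4$-polytope if and only if
\begin{enumerate}
\item[(i)] $a,b,c\ge0$,
\item[(ii)] the inequalities \eqref{eq:quadratic} hold,
\item[(iii)] if $c=0$, then $a$ and $b$ are even, and
\item[(iv)] if $c=1$ and $ab\ne0$, then $a,b\notin\{1,3\}$.
\end{enumerate}
\end{theorem}

Four of the sporadic vectors have $f_0+f_3\le22$. By the classification in \cite{BZ}, none of these is an $f$-vector. We have not decided the other six, which are
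\[
(10,26,30,14),\quad(12,28,28,12),\quad(13,32,34,15),\quad(16,38,38,16)
\]
and their duals.

The theorem yields an exact lower bound for the number of edges in terms of the numbers of vertices and facets. By Gr\"unbaum \cite[Thm.~10.4.1]{Grunbaum}, the pairs $(f_0,f_3)$ that occur are those with $5\le f_0\le\frac12f_3(f_3-3)$ and $5\le f_3\le\frac12f_0(f_0-3)$.

\begin{corollary}
Let $(f_0,f_3)$ be such a pair with $f_0+f_3\ge33$, and let
\[
e=\max\big\{2f_0,\ f_0+f_3,\ \lceil\tfrac14(7f_0+3f_3-10)\rceil\big\}.
\]
The minimal number of edges of a $4$-polytope with $f_0$ vertices and $f_3$ facets is $e+1$ if the vector with $f_1=e$ violates \textup{(iii)} or \textup{(iv)}, and it is $e$ otherwise.
\end{corollary}

\begin{proof}
The least value of $f_1$ allowed by (i) is $e$. If it gives $ab=0$, then $c\le a+b$ and (ii) follow from Gr\"unbaum's inequalities, and (iii) and (iv) hold. Otherwise it gives $c\le3$. If (iii) or (iv) fails, then passing to $e+1$ gives $c\in\{4,5\}$. In either situation \eqref{eq:inverse} yields $a+b\ge12$ and $f_0,f_3\ge9$, so $c\le a+b$ and (ii) hold. Now apply Theorem~\ref{thm:main}.
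\end{proof}

We prove the necessity of (iii) and (iv) in Sections~\ref{sec:minimal} and~\ref{sec:c1}. The polytopes needed for sufficiency are built in Sections~\ref{sec:stack}--\ref{sec:construction}.

\subsection{Polytopes of minimal fatness}\label{sec:minimal}

A \emph{truncation polytope} arises from a simplex by repeatedly cutting off vertices. Equivalently, its dual is stacked.

\begin{theorem}\label{thm:minimal}
A $4$-polytope has $c=0$ if and only if it is an iterated connected sum of truncation polytopes. In this case $a$, $b$ and $f_1$ are even.
\end{theorem}

The proof rests on the following lemma. For simplicial polytopes, comparing the rigid stars of vertices is a known route to the equality case of the Lower Bound Theorem; see Kalai~\cite{KalaiRigidity} and Tay~\cite{Tay}. In our situation two adjacent vertices need not have any common neighbor, so we compare their stars through the facets that contain both.

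\begin{lemma}\label{lem:missing}
Let $P$ be a $4$-polytope with $c=0$. If some edge of $P$ lies in at least four facets, then $P$ has a missing facet.
\end{lemma}

\begin{proof}
By \eqref{eq:c} we have $g_2=0$, and all facets are simple. Hence all vertex figures are simplicial.

For a vertex $v$, let $N[v]$ consist of $v$ and its $n_v$ neighbors. Let $E_v$ consist of the edges at $v$ and, for each $2$-face containing $v$, the pair of neighbors of $v$ in that face. Then $|E_v|=4n_v-6$.

The set $E_v$ is rigid on $N[v]$. To see this, apply Theorem~\ref{thm:whiteley} to the pyramid with apex $v$ over the vertex figure, and then slide the vertices of its base along the edges of $P$. Sliding preserves the dimension of the space of motions annihilated by $E_v$. Indeed, for $v=0$ and $\xi(v)=0$ the equations are $\langle p,\xi(p)\rangle=0$ and $\langle p,\xi(q)\rangle+\langle q,\xi(p)\rangle=0$, and they persist if $p$ and $\xi(p)$ are scaled by the same positive factor.

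We can triangulate the $2$-faces so that all pairs in $E_v$ are edges or diagonals. These are independent, so every edge of $P$ between two neighbors of $v$ already belongs to $E_v$. Since $v$ was arbitrary, this shows:
\begin{equation}\label{eq:triangle}
\text{any three pairwise adjacent vertices of $P$ form a $2$-face.}
\end{equation}

Now let the edge $vw$ lie in the facets $F_1,\dots,F_k$, in this cyclic order, where $k\ge4$. We call them the \emph{ring facets}. In the $2$-face $F_{i-1}\cap F_i$, let $p_i$ be the other neighbor of $v$ and let $q_i$ be the other neighbor of $w$. Possibly $p_i=q_i$. As the facets are simple, exactly $3k+1$ pairs of $E_v$ lie in a ring facet, namely
\[
vw,\qquad vp_i,\qquad wp_i,\qquad p_ip_{i+1}\qquad(1\le i\le k).
\]
Let $B_v$ be the set of the remaining pairs of $E_v$, and define $B_w$ in the same way.

A $2$-face that contains both $v$ and $w$ lies in a ring facet. So we can triangulate the $2$-faces in such a way that all pairs in $B_v\cup B_w$ are edges or diagonals. Let $R$ be the set of edges and diagonals that lie in a ring facet. Then $R\cup B_v\cup B_w$ is independent, and $R$ is disjoint from $B_v\cup B_w$.

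We claim that $B_v\cap B_w\ne\emptyset$. Suppose not, and let $L$ be the span of the forms of $R\cup B_w$. Then the forms of $B_v$ are linearly independent modulo $L$.

By Theorem~\ref{thm:whiteley} for $d=3$, the space $L$ contains $\rho_{pq}$ whenever $p$ and $q$ lie in a common ring facet. In particular, it contains the forms of $E_w$. Let $\xi$ be a motion annihilated by $L$. After subtracting a trivial motion, we may assume that $\xi$ vanishes on $N[w]$. Then $\xi(p_i)$ is orthogonal to $p_i-q$ for each
\[
q\in\{v,w,q_{i-1},q_i,q_{i+1}\},
\]
since each of these points lies in $F_{i-1}$ or in $F_i$. The affine hull of the five points contains both facets, so it is $\R^4$. Therefore $\xi(p_i)=0$.

It follows that $L$ contains the forms of all pairs in $\{v,w,p_1,\dots,p_k\}$. These span a subspace of dimension $4k-2$ in the span of the forms of $E_v$, which has dimension $4n_v-6$. Hence
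\[
(4n_v-6)-(3k+1)=|B_v|\le(4n_v-6)-(4k-2).
\]
This gives $k\le3$, a contradiction.

So there is a pair $yz\in B_v\cap B_w$. It does not contain $v$, since the pairs of $E_w$ that contain $v$ lie in ring facets. Likewise it does not contain $w$. Thus $y$ and $z$ are common neighbors of $v$ and $w$, and they lie both in a $2$-face containing $v$ and in a $2$-face containing $w$. These two faces are distinct, because $yz$ lies in no ring facet. Hence $yz$ is an edge. By \eqref{eq:triangle}, any three of $v,w,y,z$ form a $2$-face. The four vertices do not form a facet, again because $yz$ lies in no ring facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Truncation polytopes have the types $(0,2j,0)$. By \eqref{eq:sum}, their connected sums have $c=0$, with $a$ and $b$ even. Then $f_1=2f_0+a$ is even as well.

Conversely, let $c(P)=0$, and use induction on $f_0$. If $P$ has a missing facet, then both summands have $c=0$ by \eqref{eq:c} and \eqref{eq:sum}. Otherwise every edge lies in three facets by Lemma~\ref{lem:missing}. The vertex figures are then both simple and simplicial, so they are tetrahedra and $P$ is simple. The dual of $P$ is simplicial with $f_1=4f_0-10$, hence stacked by Walkup~\cite{Walkup}.
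\end{proof}

\subsection{The exceptions for $c=1$}\label{sec:c1}

Condition (iv) follows from the next lemma and its dual.

\begin{lemma}\label{lem:c1}
If a $4$-polytope has $c=1$ and $b\in\{1,3\}$, then its type is $(0,3,1)$.
\end{lemma}

\begin{proof}
For a facet $F$ let $h(F)=f_2(F)-4$, so that $\sum_Fh(F)=2b$. The facet on the other side of a $k$-gon of $F$ has $h\ge k-3$, and distinct $2$-faces of $F$ lead to distinct facets. The sum of $k-3$ over the $2$-faces of $F$ is $2f_1(F)-3f_2(F)=3h(F)-2s(F)$. Therefore
\begin{equation}\label{eq:facet}
4h(F)-2s(F)\le2b .
\end{equation}
By \eqref{eq:c}, at most one facet $F_0$ is not simple, and it has $s(F_0)=1$.

If $b=1$, then \eqref{eq:facet} gives $h=0$ for simple facets and $h(F_0)\le1$. This contradicts $\sum h=2$.

So let $b=3$. By \eqref{eq:facet} the simple facets are tetrahedra or triangular prisms. Thus all $2$-faces are triangles or quadrilaterals. If $F_0$ exists, then $h(F_0)\le2$, and $F_0$ has $3h(F_0)-2$ quadrilaterals. For $h(F_0)=1$ it has just one. For $h(F_0)=2$ it has seven vertices and two triangles, so some vertex lies in no triangle of $F_0$. This vertex has degree $3$ in $F_0$, since four quadrilaterals around a vertex would need nine vertices. In both cases some vertex $v$ lies in an odd number of quadrilaterals of $F_0$. In every other facet it lies in $0$ or $2$ quadrilaterals. This is impossible, as each quadrilateral at $v$ belongs to two facets.

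Hence $s=0$ and $g_2=1$, and the facets are six prisms and some tetrahedra. Joining two prisms when they share a quadrilateral gives a $3$-regular graph on six nodes. There are two such graphs.

\smallskip\noindent
\emph{Case 1: The graph is $K_{3,3}$.} Let $\pi_v$ be the number of prisms at the vertex $v$. These prisms induce a subgraph of minimum degree at least $2$, so $\pi_v=0$ or $\pi_v\ge4$. Adjacent prisms share four vertices, and non-adjacent ones share at most three. Thus
\[
54=\tfrac32\sum_v\pi_v\le\sum_v\binom{\pi_v}{2}\le9\cdot4+6\cdot3=54 .
\]
So any two non-adjacent prisms share a triangle. Then all $2$-faces of the prisms are shared with other prisms, and there are no further facets. Now $f_3=6$ gives $a=0$ by \eqref{eq:inverse}.

\smallskip\noindent
\emph{Case 2: The graph consists of triangles $A_1A_2A_3$ and $B_1B_2B_3$ and the edges $A_iB_i$.} Call an edge of a prism \emph{lateral} if it lies in two of its quadrilaterals. The intersection $e_A=A_1\cap A_2\cap A_3$ is a lateral edge of each $A_i$. The quadrilateral $Q_i=A_i\cap B_i$ is opposite to $e_A$ in $A_i$, and the other two lateral edges of $A_i$ are the edges $Q_i\cap Q_j$ with $j\ne i$. The same holds for the $B_i$ and $e_B=B_1\cap B_2\cap B_3$. Moreover, $e_A$ and $e_B$ are disjoint, since a common vertex would lie in $Q_1$.

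Consequently the six prisms form a subcomplex $\Sigma\times[0,1]$ of $\partial P$, where $\Sigma$ is the boundary of a triangular bipyramid. The tetrahedra form two disjoint simplicial balls, bounded by $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$. Suppose that such a ball has $n$ vertices and $m$ edges. Adding a cone over its boundary gives a simplicial $3$-sphere, so $m+5\ge4(n+1)-10$ by Walkup's lower bound \cite{Walkup}. Summing over both balls and adding the five lateral edges, we get $f_1\ge4f_0-17$. There are nine quadrilaterals, so $g_2=f_1+9-(4f_0-10)\ge2$, a contradiction.
\end{proof}

\subsection{Stacking and truncating}\label{sec:stack}

All our constructions add a point $x\notin P$ to a polytope $P$. The faces of $P'=\conv(P\cup\{x\})$ are then as follows \cite[Thm.~5.2.1]{Grunbaum}, \cite{AltshulerShemer}. A face $G$ of $P$ remains a face if $x$ is beneath some facet containing $G$. The set $\conv(G\cup\{x\})$ is a face if $x\in\aff G$, or if $x$ is beneath one and beyond another facet containing $G$. There are no other proper faces.

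Call a $4$-polytope \emph{good} if it has a simple vertex that lies in a simplex facet. The simplex is good, and the dual of a good polytope is good. Put
\[
S=(2,0,0),\quad S^*=(0,2,0),\quad U=(1,1,2),\quad V=(2,1,3),\quad V^*=(1,2,3).
\]

\begin{lemma}\label{lem:ops}
If $P$ has a simplex facet, then $\tau(P)+S$ and $\tau(P)+V$ are types of good polytopes. If $P$ is good, then so are $\tau(P)+S^*$, $\tau(P)+V^*$ and $\tau(P)+U$.
\end{lemma}

\begin{proof}
We use stacking and two instances of the pseudo-stacking of \cite{PW}. Let $F$ be a simplex facet. We choose $x$ beyond $F$, on the hyperplanes of $0$, $1$ or $2$ adjacent facets, and beneath all other facets.

In the first case we take $x$ near an interior point of $F$, and in the second case near an interior point of a triangle of $F$. For the third case we need an edge of $F$ that lies in exactly three facets, and a good polytope has such a facet and edge. We take $x$ near the midpoint of this edge, which then disappears.

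The increments of $(f_0,f_1,f_3)$ are $(1,4,3)$, $(1,4,2)$ and $(1,3,1)$. They change the type by $S$, $V$ and $U$, respectively. In each case $x$ is simple and lies in a simplex facet. Duality gives $S^*$ and $V^*$.
\end{proof}

\subsection{Generalized stacking around an edge}\label{sec:edge}

An edge $uw$ of a $4$-polytope with $n$ vertices is \emph{universal} if it lies in $n-2$ facets and all of these are simplices. They form a ring of facets $uwz_iz_{i+1}$, with indices modulo $n-2$, where the $z_i$ are all the other vertices.

Parts (1) and (2) of the next lemma are the constructions of \cite[Sect.~10.4]{Grunbaum}, \cite{Barnette} and \cite{SZpairs}. Part (3) is a degenerate form of Shemer's sewing \cite{Shemer}. It creates a non-simplex facet and still leaves a universal edge, which allows us to reach equality in \eqref{eq:quadratic}.

\begin{lemma}\label{lem:ring}
Let $P$ have $n$ vertices and a universal edge $uw$. By adding one vertex $x$, we can obtain each of the following polytopes. All of them have a simplex facet.
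\begin{enumerate}
\item[(1)] For $1\le j\le n-3$, a polytope for which $(b,c)$ has grown by $(0,j-1)$. For $j=n-3$, the edge $xw$ is universal.
\item[(2)] For $1\le j\le n-4$, a polytope for which $(b,c)$ has grown by $(1,j+2)$.
\item[(3)] Assume that all facets at $u$ are simplices, or that $n\ge7$ and the only other facet at $u$ is a triangular bipyramid with $u$ on its equator. Then we obtain a polytope for which $(b,c)$ has grown by $(1,n-2)$ and $xw$ is universal. Its only non-simplex facet at $x$ is a triangular bipyramid, which has $x$ on its equator and does not contain $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the facet of the dual polytope that corresponds to $u$. Its vertices are the facets of $P$ at $u$, and its $2$-faces are the edges of $P$ at $u$. The edge $uw$ gives an $(n-2)$-gon $B$ of $W$, whose vertices are the facets of the ring. Since $W$ has $n-1$ two-dimensional faces, each of the others shares an edge with $B$.

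We place $x$ close to $u$, so that it is beneath all facets not containing $u$. Its position with respect to the facets at $u$ is given by the signs of an affine function on $W$, with positive values meaning ``beyond''. We may choose this function freely. Let $\varphi$ be an affine function that vanishes on $B$ and is negative on the rest of $W$. We use functions of the form $\psi+t\varphi$.

\smallskip
(1) Let $\psi$ be positive on $j$ consecutive vertices of $B$ and negative on its other vertices, and let $t$ be large. The $j$ facets that $x$ is beyond form a ball with $j+3$ vertices and $2j+2$ boundary triangles. No edge disappears. So $(f_0,f_1,f_3)$ grows by $(1,j+3,j+2)$, as required. For $j=n-3$, there are $n-1$ boundary triangles at $w$, and they yield $n-1$ simplices around $xw$.

\smallskip
(2) Proceed as in (1), but let $\psi$ vanish at the next vertex of $B$. One vertex of $B$ is still negative, so again no edge disappears. There is one new facet fewer, and the increment is $(1,j+3,j+1)$.

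\smallskip
(3) Choose a vertex $G_0$ of $B$. Let $\psi$ be generic, negative at $G_0$, and positive on the set $B^+$ of the other vertices of $B$. Decrease $t$ from $+\infty$ until $\psi+t\varphi$ first vanishes at a vertex $G\notin B$. By genericity, $G$ is unique.

Every $2$-face of $W$ at $G$ contains an edge of $B$, and hence a positive vertex. So $G$ does not maximize the function on this face, and therefore
\begin{equation}\label{eq:cover}
\text{every $2$-face of $W$ at $G$ contains an edge from $G$ to $B^+$.}
\end{equation}
Note also that if both edges at a vertex outside $B$ in a $2$-face of $W$ end in $B$, then this face is a triangle with one edge in $B$.

Suppose that there is a bipyramid $D$ at $u$. It is a vertex of degree $4$ in $W$. If all four edges at $D$ ended in $B$, then $B$ would be a quadrilateral, contrary to $n\ge7$. So at most one pair of opposite edges at $D$ has both ends in $B$. If there is such a pair, we choose $G_0$ to be one of these ends. Then \eqref{eq:cover} fails for $D$, so $G\ne D$.

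Thus $G$ is a simplex, and it has degree $3$ in $W$. By \eqref{eq:cover}, at least two of its edges end in $B^+$. The third one does not, since otherwise the three ends would be all the vertices of $B$. Hence $G$ lies in exactly one $2$-face of $W$ without a negative vertex. This face is a triangle, and it corresponds to an edge $uz_i$ of $P$. It follows that $G=uz_{i-1}z_iz_{i+1}$.

The point $x$ is beyond $n-3$ facets of the ring, on the hyperplane of $G$, and beneath all other facets. It becomes adjacent to all $n$ vertices. The only edge that disappears is $uz_i$, and $G$ turns into a bipyramid with apices $u$ and $z_i$. Compared with (1) for $j=n-3$, two boundary triangles lie in $G$ and yield no new facet. Neither contains $w$, so $xw$ is universal. The increment of $(f_0,f_1,f_3)$ is $(1,n-1,n-3)$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $0\le b\le m$ and $3b\le c\le\binom{m+1}2+2b$ be integers. Then there is a $4$-polytope with $m+5$ vertices, with these values of $b$ and $c$, and with a simplex facet. If $c=\binom{m+1}2+2b$, it can be chosen to have a universal edge.
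\end{lemma}

\begin{proof}
First let $c=\binom{m+1}2+2b$. Start with the simplex and apply Lemma~\ref{lem:ring}(3) $b$ times. Then apply Lemma~\ref{lem:ring}(1) with $j=n-3$ a total of $m-b$ times. After the first use of (3), all facets at $w$ are simplices, and $w$ takes the role of $u$ in the next step. After every later use, $x$ takes this role. So the hypothesis of (3) always holds. Call the result $E(m,b)$.

In general we use induction on $m$, starting with the simplex for $m=0$. For $m\ge1$, write $c=\binom m2+2b+i$ with $i\le m$.

Let $b<m$. If $i\le0$, apply $S$ to the polytope for $(m-1,b,c)$. If $i\ge1$, apply Lemma~\ref{lem:ring}(1) with $j=i+1$ to $E(m-1,b)$.

Let $b=m$. If $i\le1$, apply $V$ to the polytope for $(m-1,m-1,c-3)$. If $i\ge2$, apply Lemma~\ref{lem:ring}(2) with $j=i$ to $E(m-1,m-1)$.
\end{proof}

\subsection{Construction of the $f$-vectors}\label{sec:construction}

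\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that (i)--(iv) are necessary. Now let $(a,b,c)$ be a non-sporadic type with $c\le a+b$ that satisfies them. By duality we may assume $a\ge b$.

If $c\ge3b$, then Lemma~\ref{lem:upper} applies with $m=f_0-5$. In particular, $(3,0,1)$ and $(6,0,2)$ are types of simplicial polytopes.

Let $c<3b$. Because of the operations $S$ and $S^*$, it suffices to find a good polytope of a type $(a',b',c)$ with $a'\le a$, $b'\le b$ and $b'\equiv b\pmod2$. By Lemma~\ref{lem:ops}, each type in the following table belongs to a good polytope.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
case & construction & $(a',b')$\\ \hline\hline
$2b\le c<3b$ & $(3b-c)U+(c-2b)V$ & $(c-b,\ b)$\\ \hline
$c=2k+3<2b$, $k\ge0$ & $kU+V$ or $kU+V^*$ & $(k+2,k+1)$ or $(k+1,k+2)$\\
$c=2k<2b$, $b-k$ even & $kU$ & $(k,k)$\\
$c=2k<2b$, $b-k$ odd, $k\ge3$ & $(k-3)U+2V$ & $(k+1,k-1)$\\ \hline
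$c=4<2b$, $b$ odd & $(3,0,1)+V$ & $(5,1)$\\
$c=2<2b$, $b$ even & $(6,0,2)+S$ & $(8,0)$\\
$c=1<2b$ & $(3,0,1)+S$ or its dual & $(5,0)$ or $(0,5)$
\end{tabular}
\end{center}

\noindent
Where two options are listed, we take the one with $b'\equiv b\pmod 2$. The inequalities $a'\le a$ and $b'\le b$ follow from $c\le a+b$ in the first row, and from $a\ge b>c/2$ in the next three rows. In the rows for $c=4$ and $c=2$ they hold because the type is not sporadic. In the last row they hold by (iv). The only case not listed is $c=0$ with $b$ odd, which is excluded by (iii).
\end{proof}

\section{Semi-algebraicity in dimensions $4$ and $5$}

Following \cite{SZsemi}, a subset of $\Z^d$ is a \emph{semi-algebraic set of lattice points} if it is the intersection of a semi-algebraic subset of $\R^d$ with an affine lattice.

\begin{theorem}\label{thm:semi}
Neither $\fset^4$ nor $\fset^5$ is a semi-algebraic set of lattice points. Hence $\fset^d$ is such a set if and only if $d\le3$.
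\end{theorem}

For $d=5$ we again classify the polytopes that attain equality in a linear inequality. Kalai~\cite{KalaiBasis} showed that $2f_1+2f_3\le3f_2$ holds for all $5$-polytopes.

\begin{theorem}\label{thm:five}
A $5$-polytope satisfies $2f_1+2f_3=3f_2$ if and only if it is an iterated connected sum of simple and simplicial polytopes.
\end{theorem}

\begin{proof}
Let $K=3f_2-2f_1-2f_3$, and write $f_{ij}$ for the number of incidences of $i$-faces and $j$-faces. For a $2$-face $X$, let $k_X$ be its number of edges and $\ell_X$ the number of $3$-faces containing it. Let $G$ range over the $3$-faces and $e$ over the edges, with edge figures $P/e$. Euler's equation for $3$-polytopes gives the last two of the identities
\begin{align*}
\textstyle\sum_X(k_X-3)(\ell_X-3)&=2f_{13}-3f_{12}-3f_{23}+9f_2,\\
\textstyle\sum_G\big(2f_1(G)-3f_0(G)\big)&=3f_{23}-f_{13}-6f_3,\\
\textstyle\sum_e\big(2f_1(P/e)-3f_2(P/e)\big)&=3f_{12}-f_{13}-6f_1 .
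\end{align*}
All summands on the left are nonnegative, and the right-hand sides add up to $3K$. So $K\ge0$, with equality exactly if
\begin{enumerate}
\item[(a)] every $2$-face that is not a triangle lies in exactly three $3$-faces,
\item[(b)] all $3$-faces are simple, and
\item[(c)] all edge figures are simplicial.
\end{enumerate}
These conditions hold for simple and for simplicial polytopes. Also, $K$ is additive under connected sums, since the $f$-vector of a sum is $f(P_1)+f(P_2)-(5,10,10,5,2)$. It remains to show that a polytope $P$ with $K=0$ and without missing facets is simple or simplicial.

By (b) and (c), the vertex figures of each facet are both simplicial and simple, so they are tetrahedra. Thus all facets of $P$ are simple, and all vertex figures of $P$ are simplicial. Call an edge \emph{thin} if its edge figure is a tetrahedron, and \emph{thick} otherwise.

Suppose that a thick edge $e=pq$ lies in a $2$-face $Y$ that is not a triangle. By (a), $Y$ is a vertex of degree $3$ in $P/e$. Since $P/e$ is simplicial and not a tetrahedron, the three neighbors $X_1,X_2,X_3$ of $Y$ have degree at least $4$. They are pairwise adjacent and do not form a face of $P/e$. By (a) they are triangles $X_i=pqr_i$. A simple $3$-polytope with two adjacent triangles is a tetrahedron, so each $pqr_ir_j$ is a $3$-face of $P$.

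The edge $pr_1$ is thick, as $X_1$ lies in at least four $3$-faces. In the $3$-face spanned by $Y$ and $X_1$, let $Y'$ be the other $2$-face at $pr_1$. It is not a triangle, since this $3$-face is not a tetrahedron. For $j=2,3$, the simple facet spanned by $Y,X_1,X_j$ has three $2$-faces at $pr_1$, namely $Y'$, $X_1$ and $pr_1r_j$. Hence $pr_1r_2$ and $pr_1r_3$ are neighbors of $Y'$ in $P/pr_1$. The previous paragraph, applied to $pr_1$ and $Y'$, shows that $pr_1r_2r_3$ is a $3$-face. By symmetry, so is $qr_1r_2r_3$. Thus $\{p,q,r_1,r_2,r_3\}$ is a missing facet, a contradiction.

So all edges of non-triangular $2$-faces are thin. A simplicial $4$-polytope with two adjacent vertices of degree $4$ is a simplex. Therefore a vertex of $P$ is simple whenever it lies on two thin edges of a common $2$-face. In particular, all vertices of non-triangular $2$-faces are simple.

If there is no such face, then the simple facets are simplices, and $P$ is simplicial. Otherwise some edge $vw$ has two simple ends. Any further neighbor $v'$ of $v$ lies in a $2$-face with $v$ and $w$. If this face is not a triangle, then $v'$ is simple. If it is a triangle, then $v'v$ and $v'w$ are thin, and again $v'$ is simple. Repeating this with the edge $vv'$, and using that the graph is connected, we find that $P$ is simple.
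\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
We use the curve lemma of \cite{SZsemi}. The preimage of a semi-algebraic set under a polynomial map $\R\to\R^d$ is a finite union of intervals. So it suffices to find a polynomial curve that passes through infinitely many points of the affine lattice spanned by $\fset^d$, alternately inside and outside $\fset^d$.

\smallskip
For $d=4$ take the line of types $(t,t,0)$ with $t\ge0$. Its integer points lie in the lattice, because $(1,1,0)=U+3S-2\,(3,0,1)$. For even $t$ they are types of polytopes by Lemma~\ref{lem:ops}. For odd $t$ they are not, by Theorem~\ref{thm:minimal}.

\smallskip
For $d=5$ let $\Delta=(6,15,20,15,6)$ be the $f$-vector of the simplex, and put
\[
A=(1,5,10,10,4),\qquad B=(0,1,4,5,2).
\]
Let $A^*$ and $B^*$ be the reversed vectors. Up to scaling, the only linear relation among these four vectors is $2(A+A^*)=5(B+B^*)$. By the $g$-theorem (see \cite{BilleraLee}, \cite[Sect.~2]{SZsemi}), the $f$-vectors of simplicial $5$-polytopes are the vectors $\Delta+g_1A+g_2B$ with integers $g_1\ge0$ and $0\le g_2\le\binom{g_1+1}2$. Stacking adds $A$, and truncating a simple vertex adds $A^*$.

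The $f$-vector of a connected sum is $f(P_1)+f(P_2)-\Delta+A$, and the function $\binom{\gamma+1}2$ is superadditive. So Theorem~\ref{thm:five} shows that every $5$-polytope with $K=0$ has an $f$-vector
\begin{equation}\label{eq:five}
\Delta+\alpha A+\beta B+\gamma A^*+\delta B^*
\quad\text{with integers }\alpha,\beta,\gamma,\delta\ge0\text{ and }\delta\le\binom{\gamma+1}2 .
\end{equation}

For integers $\lambda,\mu$, consider $f(\lambda,\mu)=\Delta+\lambda B+\mu B^*$. This vector lies in the lattice spanned by $\fset^5$, and it has $K=0$. If it is an $f$-vector, then comparison with \eqref{eq:five} gives $\alpha=\gamma=2t$, $\beta=\lambda-5t$ and $\delta=\mu-5t$ for some $t$. Since $2t$ and $5t$ are integers, so is $t$. Therefore
\begin{equation}\label{eq:out}
\mu\le2t^2+6t\quad\text{for some integer $t$ with }0\le t\le\lambda/5 .
\end{equation}
On the other hand, let $t\ge1$ and $0\le\delta\le\binom{2t}2$. There is a simple polytope with $f$-vector $\Delta+(2t-1)A^*+\delta B^*$. Truncating one vertex and then stacking $2t$ times, we see that
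\begin{equation}\label{eq:in}
f(5t,\mu)\in\fset^5\quad\text{for }5t\le\mu\le2t^2+4t .
\end{equation}

Now follow the parabola $\mu=\frac1{25}\lambda(2\lambda+17)$, and let $j\ge1$ be an integer. At $\lambda=25j$ we have $\mu=50j^2+17j$, which gives an $f$-vector by \eqref{eq:in} with $t=5j$. At $\lambda=25j+4$ we have $\mu=50j^2+33j+4$. This exceeds the bound $50j^2+30j$ from \eqref{eq:out}, so it does not give an $f$-vector.

\smallskip
The cases $d\le3$ and $d\ge6$ are contained in \cite{Steinitz} and \cite{SZsemi}.
\end{proof}

\paragraph{Remark.}
For every $\varepsilon>0$, the range of fatness at most $3+\varepsilon$ contains vectors that satisfy (i)--(iv) and for which $b$ has order $f_0^2$. Extending Theorem~\ref{thm:main} to any threshold above $3$ thus leads to Erickson's problem of how many non-simplex facets a $4$-polytope with $f_0$ vertices can have; see \cite{NSW}.

\end{document}
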